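\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{{\rm i}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Res}[2]{\operatorname{Res}\left(#1,#2\right)}
\newcommand{\mean}[1]{\langle X\rangle_{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Catenoid limits by sewing spinors]{Catenoid limits of singly periodic minimal surfaces by sewing spinors}
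\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Chen, Connor and Li: a balanced and
rigid configuration of nodes between parallel planes opens up into a family of
singly periodic minimal surfaces with Scherk ends and small catenoid necks. We
describe the surfaces by spinors, for which the gluing across a neck is linear
and is solved by a geometric series. One vector equation per neck remains, and
the Implicit Function Theorem is applied once.
\end{abstract}

\maketitle

This paper gives a short and self-contained proof of the existence theorem
of Chen, Connor and Li~\cite{ccl} for singly periodic minimal surfaces near a
catenoid limit. These surfaces resemble a stack of parallel vertical planes
joined by small catenoid necks. The theorem says that they exist whenever the
positions of the necks form a rigid solution of an explicit system of balance
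equations.

The first singly periodic minimal surfaces with ends asymptotic to vertical
half-planes, now called Scherk ends, are due to Scherk~\cite{scherk1835} and
Karcher~\cite{karcher1988}. Examples with handles were obtained by Karcher,
by Traizet~\cite{traizet1996}, and by Hauswirth, Morabito and
Rodr\'iguez~\cite{hauswirth2009}, among others. The catenoid limits considered
here go back to the thesis of Li~\cite{li2012}, who adapted the node-opening
method of Traizet~\cite{traizet2002}. Chen, Connor and Li gave a second proof,
modelled on~\cite{traizet2008}, and found many balanced configurations.

Both proofs start from Weierstrass data that do not yet define a minimal
immersion, even locally. In the approach of~\cite{traizet2002}, the zeros of
the height differential must be matched with the zeros and poles of the Gauss
map. In~\cite{ccl}, a quadratic differential must be made to vanish. The latter
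proof uses the theory of regular differentials on degenerating Riemann
surfaces~\cite{traizet2013}, two lemmas on their
asymptotics from~\cite{traizet2008, saddle1}, and five successive applications
of the Implicit Function Theorem. It then excludes branch points by counting
zeros, and obtains embeddedness from a theorem of Shiffman~\cite{shiffman1956}.

\medskip

We use the spinor form of the Weierstrass representation instead. Conformality
is then automatic, and the gluing condition across a neck is linear
(Proposition~\ref{prop:spinor}). One component of the spinor stays close to
$1$, so there are no branch points. The period problem is a single equation in
$\C^3$ for each neck (Proposition~\ref{prop:period}), and the force appears in
it directly as the residue of the square of the other component
(Proposition~\ref{prop:ift}). Embeddedness follows from the estimate that comes
with the spinor. Beyond the classical Weierstrass formula, we need only
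Cauchy's theorem and estimates, a geometric series, and the finite-dimensional
Implicit Function Theorem. No result of the papers cited here is assumed.

\medskip

Several ideas are borrowed. Opening nodes, solving a rescaled period problem at
the degenerate limit, and absorbing $\ln\tau$ by a change of variable are due
to Traizet~\cite{traizet2002, traizet2008}. The forces and the role of the
balance of the ends are those of~\cite{li2012, ccl}. The spinor representation
was developed by Kusner and Schmitt~\cite{kusner1996}, following Sullivan.
Solving a gluing problem by iterating the Cauchy kernels of the pieces is a
known technique: see~\cite{traizet2013, gkn, hunorton} for $1$-forms, and Tuite
and Zuevsky~\cite{tuite} for spinors. Our contribution is to combine sewn
spinors with Traizet's method, and to treat the periods and embeddedness in
that setting. We are not aware of an earlier construction of this kind.

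\section{Main result}

\subsection{Configuration}

We write $\zeta = x + \ii z$, which identifies the $xz$-plane with $\C$. There
are $L+1 \ge 2$ copies of this plane, called \emph{sheets}. For $1 \le l \le L$,
sheets $l$ and $l+1$ are to be joined by $n_l \ge 1$ necks per period, which
form \emph{layer} $l$. Let $N = \sum n_l$.

A \emph{configuration} $(q, \dot\theta)$ consists of numbers
$q_{l,k} \in \C^\times$ for $1 \le l \le L$, $1 \le k \le n_l$, and real
numbers $\dot\theta_{l,0}$, $\dot\theta_{l,\infty}$ for $1 \le l \le L+1$. As is
needed to define the force, the $q_{l,k}$ in equal or adjacent layers are
distinct. We fix logarithms $p^\circ_{l,k} = \ln q_{l,k}$ and call the points
of $p^\circ_{l,k} + 2\pi\ii\Z$ \emph{nodes}. The subscripts $0$ and $\infty$
refer to the ends $x \to -\infty$ and $x \to +\infty$ of a sheet, so we also
write $\dot\theta_{l,-} = \dot\theta_{l,0}$ and
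$\dot\theta_{l,+} = \dot\theta_{l,\infty}$.

If $\Theta_1 := \sum_l (\dot\theta_{l,0} + \dot\theta_{l,\infty})$ vanishes,
there are unique real numbers $c_1, \dots, c_L$ with
\begin{equation}\label{eq:c}
	n_l c_l - n_{l-1} c_{l-1} = \dot\theta_{l,0} + \dot\theta_{l,\infty},
	\qquad 1 \le l \le L+1,
\end{equation}
where $n_l = c_l = 0$ for $l = 0$ and $l = L+1$.

\subsection{Force}

The function
\[
	K(w) = \frac{1}{1 - \exp(-w)}
\]
is $2\pi\ii$-periodic, with simple poles of residue $1$ on $2\pi\ii\Z$. We
write $g(\pm\infty)$ for the limits of a function $g$ as $\re w \to \pm\infty$,
so $K(-\infty) = 0$ and $K(+\infty) = 1$. Put
\[
	\phi^\circ_l(w) = -\dot\theta_{l,0}
	+ c_l \sum_{k=1}^{n_l} K(w - p^\circ_{l,k})
	- c_{l-1} \sum_{k=1}^{n_{l-1}} K(w - p^\circ_{l-1,k}).
\]
By~\eqref{eq:c}, $\phi_l^\circ(\pm\infty) = \pm\dot\theta_{l,\pm}$. The
\emph{force} on the neck $(l,k)$ is
\[
	F_{l,k} = \tfrac12 \Res{(\phi^\circ_l)^2 + (\phi^\circ_{l+1})^2}{p^\circ_{l,k}}.
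\]
This is the force of~\cite{ccl}, whose form $\psi_l$ pulls back to
$-\phi_l^\circ\,dw$ under the exponential map. Explicitly,
\begin{multline*}
	F_{l,k} = \sum_{i \ne k} \frac{2c_l^2 q_{l,k}}{q_{l,k} - q_{l,i}}
	- \sum_{i} \frac{c_l c_{l+1} q_{l,k}}{q_{l,k} - q_{l+1,i}}
	- \sum_{i} \frac{c_l c_{l-1} q_{l,k}}{q_{l,k} - q_{l-1,i}}\\
	+ c_l^2 + c_l(\dot\theta_{l+1,0} - \dot\theta_{l,0}).
\end{multline*}

Let $g$ be $2\pi\ii$-periodic and holomorphic outside finitely many disjoint
disks and their translates, with limits at $\pm\infty$. Cauchy's theorem on
$\C/2\pi\ii\Z$ gives
\begin{equation}\label{eq:cauchy}
	\sum_{\text{disks}} \frac{1}{2\pi\ii} \oint g\,dw = g(+\infty) - g(-\infty).
\end{equation}
Taking $g = (\phi^\circ_l)^2$ shows that the total force does not depend on $q$:
\begin{equation}\label{eq:total}
	\sum_{l,k} F_{l,k} = \Theta_2 :=
	\frac12 \sum_l (\dot\theta_{l,\infty}^2 - \dot\theta_{l,0}^2).
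\end{equation}

\subsection{Main result}

\begin{definition}
A configuration is \emph{balanced} if $\Theta_1 = 0$ and all forces vanish.
It is \emph{rigid} if $\partial F/\partial q$ has complex rank $N-1$.
\end{definition}

A balanced configuration has $\Theta_2 = 0$. The forces are invariant under a
common translation of the $p^\circ_{l,k}$, so rigidity says that the kernel of
$\partial F/\partial p^\circ$ is spanned by $(1, \dots, 1)$.

\begin{theorem}[{\cite[Theorem 1]{ccl}}]\label{thm:main}
Suppose that $(q, \dot\theta)$ is balanced and rigid, and that none of
$c_1, \dots, c_L$ is zero. There is a smooth family $M_\tau$, defined for small
$\tau > 0$, of complete immersed minimal surfaces with period $(0,0,2\pi)$,
whose quotients have genus $N-L$ and $2(L+1)$ Scherk ends. As $\tau \to 0$:
\begin{itemize}
	\item $M_\tau$ converges to $L+1$ copies of the $xz$-plane, with singular
	points at the nodes $\ln q_{l,k} + 2\pi\ii\Z$;
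	\item the neck at each node, translated and scaled by $1/\tau$, converges
	to a catenoid;
	\item the unit vector pointing along the end $(l,\pm)$ has $y$-component
	$\tau\dot\theta_{l,\pm} + \cO(\tau^2)$.
\end{itemize}
The surface $M_\tau$ is embedded if in addition
\begin{equation}\label{eq:embed}
	\dot\theta_{1,0} > \dots > \dot\theta_{L+1,0}
	\quad\text{and}\quad
	\dot\theta_{1,\infty} > \dots > \dot\theta_{L+1,\infty}.
\end{equation}
\end{theorem}

For configurations to which the theorem applies, see~\cite[\S 2]{ccl}.

\section{Construction}

\subsection{Opening nodes}

A neck $j = (l,k)$ has two \emph{mouths}: one on sheet $l$, again denoted by
$j$, and one on sheet $l+1$, denoted by $j'$. We write $e$ for an arbitrary
mouth, $e'$ for the other mouth of the same neck, and $E_l$ for the set of
mouths on sheet $l$. Besides $\tau$, we use the following parameters:
\begin{itemize}
	\item positions $p_j, p_{j'} \in \C$ near $p^\circ_j$, with
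	$p_{1,1} = p^\circ_{1,1}$ fixed;
	\item neck sizes $a_j \in \C$ near $c_l$;
	\item layer widths $\kappa_l \in \R$ near $c_l$, for $1 \le l \le L$;
	\item a tilt $s \in \C$ of the first sheet, near $0$.
\end{itemize}
They form a vector $u$ with $6N+L$ real entries, which varies in a small
neighborhood of the central value $u^\circ$ just indicated. Put
\[
	a_{j'} = -\overline{a_j}, \qquad r_e = \tfrac12 \tau a_e,
	\qquad s_1 = s, \qquad s_l = 0 \quad (l \ge 2).
\]
Constants $C$, and those implied by $\cO$, are independent of $\tau$, of $u$,
and of the point considered.

Fix $0 < \delta < 1$ such that, for each $l$, the points of
$P_l = \{p_e : e \in E_l\} + 2\pi\ii\Z$ remain more than $4\delta$ apart. Let
$\Omega_l$ be $\C$ minus the open disks of radius $|r_e|$ around the points of
$p_e + 2\pi\ii\Z$, $e \in E_l$, and let
\[
	d_l(w) = \min\{\delta, \operatorname{dist}(w, P_l)\}.
\]
Since $c_1, \dots, c_L$ are nonzero, $d_l \ge \tau/C$ on $\Omega_l$.

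For $\tau > 0$, the antiholomorphic map
\[
	v \mapsto v' = \overline{r_e^2 / v}
\]
preserves the annulus $\cA_e = \{|r_e|^2/2\delta < |v| < 2\delta\}$ and rotates
the circle $|v| = |r_e|$. Its inverse is the corresponding map for $e'$. We sew
the domains $\Omega_l$ together by identifying $p_e + v$ with $p_{e'} + v'$ for
$|v| = |r_e|$, and likewise after translating both points by the same element of
$2\pi\ii\Z$. The result is a connected surface $\Sigma$ with a conformal
structure, in which $v \in \cA_e$ is a chart across the seam. It is oriented by
reversing the orientation of every second sheet. The quotient
$\Sigma/2\pi\ii\Z$ consists of $L+1$ twice-punctured spheres joined by $N$
tubes, so it has genus $N-L$ and $2(L+1)$ punctures.

\subsection{Weierstrass data}

\subsubsection{Spinors}

For $S = (A,B) \in \C^2$, define
\[
	\Phi(S) = \big(A^2 - B^2,\ 2AB,\ -\ii(A^2 + B^2)\big),
	\qquad JS = (-\overline B, \overline A).
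\]
Then $\Phi(S)$ is a null vector, $J$ is antilinear, $J^2 = -1$, and
$\Phi(JS) = -\overline{\Phi(S)}$. If $S(w)$ is holomorphic and nowhere zero,
then $(x,y,z) = \re\int\Phi(S)\,dw$ is locally a conformal minimal immersion
with metric $|S|^4|dw|^2$, and
\begin{equation}\label{eq:dX}
	d\zeta = A^2\,dw - \overline{B^2\,dw}, \qquad dy = \re(2AB\,dw).
\end{equation}
We prescribe the spinor at the left end of each sheet to be
\[
	\sigma_l = \Big(\cos\frac{\theta_l}{2}, \sin\frac{\theta_l}{2}\Big),
	\qquad \theta_l = \tau(s_l - \dot\theta_{l,0}),
\]
and we put
\[
	\phi_l(w) = s_l - \dot\theta_{l,0} + \sum_{e \in E_l} a_e K(w - p_e).
\]
Note that $\phi_l = \phi_l^\circ$ when $u = u^\circ$.

\begin{proposition}\label{prop:spinor}
For small $\tau > 0$, there are $2\pi\ii$-periodic holomorphic maps
$S_l = (A_l, B_l) \colon \Omega_l \to \C^2$ with $S_l(-\infty) = \sigma_l$ and
\begin{equation}\label{eq:expand}
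	S_l = \Big(1, \frac\tau2\phi_l\Big) + \cO(\tau^2/d_l).
\end{equation}
For $e \in E_l$, the map $S_e(v) := S_l(p_e + v)$ extends holomorphically to
$\cA_e$, and
\begin{equation}\label{eq:sew}
	S_e(v) = \frac{r_e}{v}\, J S_{e'}(v').
\end{equation}
These maps depend smoothly on $(\tau, u)$. On $\{d_l > \delta/2\}$, the
dependence extends smoothly across $\tau = 0$.
\end{proposition}

\begin{proof}
Write $K(w - \eta) = \sum_{n \ge 0} K_n(w)\eta^n$. Then $K_0 = K$, each $K_n$
is periodic with $K_n(-\infty) = 0$, and $K_n(w) - w^{-n-1}$ is holomorphic for
$|w| < 2\pi$. Let $\cB$ be the space of families $f = (f_e)$ of bounded
holomorphic maps $f_e(v) = \sum f_{e,n} v^n$ from $\{|v| < 2\delta\}$ to
$\C^2$, with the supremum norm. Define
\[
	\Pi_l f(w) = \sum_{e \in E_l} \sum_{n \ge 0}
	r_e^{2n+1} K_n(w - p_e)\, J f_{e',n}.
\]
We have $|K(w - p_e)| \le C/d_l(w)$, so Cauchy's estimates give
\[
	|K_n(w - p_e)| \le C\,(2/d_l(w))^{n+1},
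	\qquad |f_{e,n}| \le (2\delta)^{-n}\|f\|.
\]
On $\Omega_l$, the series is therefore dominated by a geometric series of ratio
$\cO(\tau)$, and
\begin{equation}\label{eq:Pi}
	|\Pi_l f| \le C\tau\|f\|/d_l.
\end{equation}
Near a mouth $e \in E_l$, we split off the principal parts $v^{-n-1}$ of the
$K_n(v)$ and sum them:
\[
	\Pi_l f(p_e + v) = \frac{r_e}{v}\, J f_{e'}(v') + (Tf)_e(v).
\]
Here $(Tf)_e$ is the series $\Pi_l f(p_e + v)$ with $K_n(v) - v^{-n-1}$ in place
of $K_n(v)$ in the terms belonging to $e$. By Cauchy's estimates on disks of
radius $\delta$, all its kernels are bounded by $C\delta^{-n}$ on
$|v| < 2\delta$. So $T$ is a real-linear operator on $\cB$ of norm $\cO(\tau)$.
Its series converges uniformly in operator norm for all small $r_e$, and the
terms are holomorphic in the $r_e$ and $p_e$. Thus $T$ is real analytic in
$(\tau, u)$ near $(0, u^\circ)$.

Let $\sigma \in \cB$ be the constant $\sigma_l$ at each $e \in E_l$, and set
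\[
	f = \sum_{n \ge 0} T^n\sigma, \qquad S_l = \sigma_l + \Pi_l f.
\]
These depend on $(\tau, u)$ as claimed, and $S_l(-\infty) = \sigma_l$. Since
$f = \sigma + Tf$,
\begin{equation}\label{eq:local}
	S_e(v) = f_e(v) + \frac{r_e}{v}\, J f_{e'}(v'),
\end{equation}
which extends $S_e$ to $\cA_e$. Write~\eqref{eq:local} for $e'$ at the point
$v'$ and apply $(r_e/v)J$. As $J^2 = -1$ and
$\overline{r_{e'}/v'} = -v/r_e$, we recover the right side
of~\eqref{eq:local}. This proves~\eqref{eq:sew}.

Finally, $f = (1,0) + \cO(\tau)$ in $\cB$, and $\Pi_l$ maps the constant
$(1,0)$ to $\big(0, \sum_e r_e K(w - p_e)\big)$. So~\eqref{eq:expand} follows
from~\eqref{eq:Pi}.
\end{proof}

By~\eqref{eq:expand}, $A_l = 1 + \cO(\tau)$ on all of $\Omega_l$, so $S_l$ has
no zeros. Also, $S_l$ is bounded and periodic, so the theorem on removable
singularities gives
\begin{equation}\label{eq:decay}
	S_l(w) = S_l(\pm\infty) + \cO(\exp(-|\re w|))
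	\qquad\text{as } \re w \to \pm\infty.
\end{equation}

\subsubsection{Periods}

Since $d\overline{v'} = -r_e^2\,dv/v^2$, the relation~\eqref{eq:sew} gives
\begin{equation}\label{eq:forms}
	\Phi(S_e)\,dv = \overline{\Phi(S_{e'})\,dv'}.
\end{equation}
Define
\[
	R_e = (R_e^x, R_e^y, R_e^z) = \frac{1}{2\pi\ii}\oint_{|v| = \delta}\Phi(S_e)\,dv,
	\qquad
	\beta_e = \frac{1}{2\pi\ii}\oint_{|v| = \delta} B_l(p_e + v)^2\,dv.
\]
The map $v \mapsto v'$ sends counterclockwise circles around $0$ to
counterclockwise circles. From~\eqref{eq:forms}, the definition of $\Phi$,
and~\eqref{eq:expand}, we get respectively
\begin{equation}\label{eq:R}
	R_{e'} = -\overline{R_e}, \qquad
	R_e^x - \ii R_e^z = -2\beta_e, \qquad
	R_e = (0, \tau a_e, 0) + \cO(\tau^2).
\end{equation}

Fix a point $w_0$ at distance more than $2\delta$ from all nodes, and put
\[
	\Lambda = \ln(1/\tau), \qquad
	H_l = 2\tau\Lambda(\kappa_l + \dots + \kappa_L), \qquad H_{L+1} = 0.
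\]
On sheet $l$, consider the possibly multivalued map
\[
	X_l(w) = (\re w_0, H_l, \im w_0) + \re\int_{w_0}^w \Phi(S_l)\,dw.
\]
For $e \in E_l$, let $\mean{e} \in \R^3$ be the mean of $X_l$ over the circle
$|w - p_e| = \delta$. To fix the branch, we continue $X_l$ from $w_0$ to
$p_e + \delta$ along a path in $\{d_l > \delta/2\}$ that depends smoothly on
$u$, and then once around the circle. The \emph{period problem} is
\begin{equation}\label{eq:period}
	\lambda_j R_j = \mean{j} - \mean{j'} \quad\text{for every neck } j,
	\qquad\text{where } \lambda_j = 2\ln\frac{\delta}{|r_j|}.
\end{equation}

\begin{proposition}\label{prop:period}
If $\tau$ is small and~\eqref{eq:period} holds, then the $X_l$ are single-valued
and together form a conformal minimal immersion $X \colon \Sigma \to \R^3$ with
$X(w + 2\pi\ii) = X(w) + (0,0,2\pi)$.
\end{proposition}

\begin{proof}
By~\eqref{eq:period} and~\eqref{eq:R}, every $R_e$ is real and
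$R_{e'} = -R_e$. So $X_l$ has no period around any hole of $\Omega_l$, and is
single-valued. By~\eqref{eq:forms}, $X_l(p_j + v) - X_{l+1}(p_{j'} + v')$ is
constant on $\cA_j$. Integrating the Laurent series shows that the mean of
$X_l$ over $|w - p_e| = \rho$ is $\mean{e} + R_e\ln(\rho/\delta)$. The means of
$X_l$ and $X_{l+1}$ over the seam are thus
$\mean{j} - \frac12\lambda_j R_j$ and $\mean{j'} + \frac12\lambda_j R_j$. They
agree by~\eqref{eq:period}, so the constant is zero.

Next, $X_l(w + 2\pi\ii) - X_l(w)$ is a constant $2\pi V_l$. Letting
$\re w \to \pm\infty$ gives $V_l = -\im\Phi(S_l(\pm\infty))$ for both signs. We
must show that $V_l$ is the vector $Z = (0,0,1)$. Since
$\Phi(\sigma_l) = (\cos\theta_l, \sin\theta_l, -\ii)$, this holds for $l \ge 2$.
For $l = 1$, writing $\theta_1 = \alpha + \ii\gamma$, we have
\[
	V_1 - Z = \sinh\gamma\,(\sin\alpha, -\cos\alpha, 0).
\]
We use the balance of flux. By~\eqref{eq:cauchy}, the real vector
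$\Delta_l = \sum_{e \in E_l} R_e$ equals
$\Phi(S_l(+\infty)) - \Phi(S_l(-\infty))$. The real and imaginary parts of a
null vector are orthogonal, so $\Delta_l \perp V_l$. Since
$\sum_l \Delta_l = 0$, the vector $\Delta_1$ is also orthogonal to $Z$, and
hence to $V_1 - Z$. But by~\eqref{eq:R},
\[
	\Delta_1 \cdot (\sin\alpha, -\cos\alpha, 0)
	= -\tau\sum_k \re a_{1,k} + \cO(\tau^2) \ne 0.
\]
So $\gamma = 0$ and $V_1 = Z$. By periodicity, the $X_l$ now match across the
translated seams too. They are immersions because the $S_l$ have no zeros.
\end{proof}

\subsection{Using the Implicit Function Theorem}

\begin{proposition}\label{prop:ift}
For small $\tau > 0$, the period problem has a solution $u(\tau)$, smooth in
$\tau$, which tends to $u^\circ$ as $\tau \to 0$. It satisfies
$\sum_k \re a_{l,k} = n_l c_l$ and
\begin{equation}\label{eq:rates}
	a_{l,k} - c_l = \cO(1/\Lambda), \quad
	\kappa_l - c_l = \cO(1/\Lambda), \quad
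	\im a_e = \cO(\tau), \quad s = \cO(\tau).
\end{equation}
\end{proposition}

\begin{proof}
Let $\mu_j \in \C$ and $\nu_j \in \R$ be the $\zeta$- and $y$-components of
$\mean{j} - \mean{j'}$. By~\eqref{eq:R}, $R_j^x - \ii R_j^z = -2\beta_j$ and
$R_j^x + \ii R_j^z = 2\overline{\beta_{j'}}$. So~\eqref{eq:period} reads
\[
	\lambda_j R_j^y = \nu_j, \qquad
	-2\lambda_j\beta_j = \overline{\mu_j}, \qquad
	2\lambda_j\overline{\beta_{j'}} = \mu_j.
\]
This is equivalent to the vanishing of the complex numbers
\[
	\fV_j = \frac{\lambda_j R_j^y - \nu_j}{2\tau\Lambda}, \qquad
	\fH_j = \mu_j + 2\lambda_j\overline{\beta_j}, \qquad
	\fF_j = \frac{2}{\tau^2}(\beta_j + \beta_{j'}).
\]
We also require $\fC_l := \sum_k \re a_{l,k} - n_l c_l$ to vanish. This makes
$6N+L$ real equations in as many unknowns.

By Proposition~\ref{prop:spinor}, $A_l$ and $B_l/\tau$ are smooth across
$\tau = 0$ on $\{d_l > \delta/2\}$, with values $1$ and $\phi_l/2$ at
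$\tau = 0$. Hence, for $j = (l,k)$, the quantities
\[
	\mu_j, \qquad (\nu_j - 2\tau\Lambda\kappa_l)/\tau, \qquad
	R_j^y/\tau, \qquad \beta_e/\tau^2
\]
are smooth in $(\tau, u)$ across $\tau = 0$. Moreover,
$\lambda_j = 2\Lambda + 2\ln(2\delta/|a_j|)$. Substitute
$\tau = \exp(-1/\xi^2)$. Then $\tau$, $\tau\Lambda$ and $1/\Lambda = \xi^2$ are
smooth functions of $\xi$ that vanish at $0$. So our equations extend smoothly
to $\xi = 0$, where
\[
	\fV_j = a_j - \kappa_l, \qquad
	\fH_j = p_j - p_{j'}, \qquad
	\fF_j = \tfrac12\Res{\phi_l^2}{p_j} + \tfrac12\Res{\phi_{l+1}^2}{p_{j'}}.
\]
They hold at $u^\circ$ because the configuration is balanced.

We claim that the differential in $u$ at $(0, u^\circ)$ is injective. At
$\xi = 0$, the equations $\fV = \fC = \fH = 0$ are affine. They define the
subspace $a_{l,k} = \kappa_l = c_l$, $p_{j'} = p_j$, on which
\[
	\fF_{l,k} = F_{l,k}(\exp p, \dot\theta) + c_l s_l.
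\]
Let a vector in the kernel have components $\hat p_j$ and $\hat s$. It is
tangent to this subspace. By~\eqref{eq:total}, we have
$\sum_j \fF_j = \Theta_2 + n_1 c_1 s$ there, so $\hat s = 0$. Rigidity then
makes all $\hat p_j$ equal, and they vanish because $p_{1,1}$ is fixed. This
proves the claim, and the Implicit Function Theorem gives $u(\tau)$.

It remains to prove~\eqref{eq:rates}. The first two estimates follow from
$\fV_j = a_j - \kappa_l + \cO(1/\Lambda)$ and $\fC_l = 0$. The third holds
because $R_j^y = \tau a_j + \cO(\tau^2)$ is real. Together with $\fC = 0$
and~\eqref{eq:c}, it gives
\begin{equation}\label{eq:slopes}
	\phi_l(\pm\infty) = s_l \pm \dot\theta_{l,\pm} + \cO(\tau).
\end{equation}
By~\eqref{eq:cauchy}, \eqref{eq:expand} and~\eqref{eq:slopes},
\[
	0 = \sum_j \fF_j
	= \frac{2}{\tau^2}\sum_l \big(B_l(+\infty)^2 - B_l(-\infty)^2\big)
	= \Theta_2 + n_1 c_1 s + \cO(\tau).
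\]
As $\Theta_2 = 0$ and $c_1 \ne 0$, we obtain $s = \cO(\tau)$.
\end{proof}

From now on $u = u(\tau)$, and $M_\tau$ is the surface parameterized by $X$.
These surfaces form a smooth family with the required period and genus. They
are complete because $|S_l| \ge 1/2$.

\subsection{Ends, necks and sheets}

\subsubsection{Ends}

By the proof of Proposition~\ref{prop:period}, the null vector
$\Phi(S_l(\pm\infty))$ has the form $U_{l,\pm} - \ii Z$ with $U_{l,\pm}$ real.
So $U_{l,\pm}$ is a unit vector orthogonal to $Z$. By~\eqref{eq:decay},
\[
	X_l(w) = \text{const} + (\re w)\,U_{l,\pm} + (\im w)\,Z + \cO(\exp(-|\re w|))
\]
as $\re w \to \pm\infty$. This is a Scherk end with direction $\pm U_{l,\pm}$.
By~\eqref{eq:expand}, \eqref{eq:rates} and~\eqref{eq:slopes}, the
$y$-component of this direction is
\[
	\pm\tau\re\phi_l(\pm\infty) + \cO(\tau^2) = \tau\dot\theta_{l,\pm} + \cO(\tau^2).
\]

\subsubsection{Necks}\label{sss:necks}

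On the neck $j = (l,k)$, put $v = r_j\omega$. By~\eqref{eq:local},
$S_j \to (1, 1/\omega)$ uniformly for $\omega$ in compact subsets of
$\C^\times$. Also $r_j/\tau \to c_l/2$. By~\eqref{eq:dX}, after a translation,
$X/\tau$ converges smoothly on these compact sets to
\[
	\zeta = \frac{c_l}{2}\Big(\omega + \frac{1}{\overline\omega}\Big),
	\qquad y = c_l\ln|\omega|.
\]
This is an embedding of $\C^\times$ onto a catenoid of waist radius $|c_l|$.

\subsubsection{Sheets}

Let $\zeta_l$ and $y_l$ be the components of $X_l$. Define $d_l^\downarrow$ and
$d_l^\uparrow$ in the same way as $d_l$, but using only the mouths in $E_l$ that
belong to layer $l$ and to layer $l-1$, respectively. If there are no such
mouths, the function is the constant $\delta$.

\begin{lemma}\label{lem:sheet}
For $w \in \Omega_l$, let $t = |\re w|$ and let $\pm$ be the sign of $\re w$.
Then
\begin{align}
	d\zeta_l &= dw + \cO(\tau^2/d_l^2), \label{eq:dzeta}\\
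	\zeta_l &= w + \cO(\tau + \tau^2 t), \label{eq:zeta}\\
	y_l &= H_l + \tau\big(c_l\ln d_l^\downarrow - c_{l-1}\ln d_l^\uparrow
	+ \dot\theta_{l,\pm}\,t\big) + \cO(\tau + \tau^2 t). \label{eq:y}
\end{align}
\end{lemma}

\begin{proof}
From~\eqref{eq:dX}, \eqref{eq:expand} and~\eqref{eq:rates}, we
get~\eqref{eq:dzeta} and $dy_l = \tau\,dY_l + \cO(\tau^2/d_l^2)$, where
\[
	Y_l(w) = -\dot\theta_{l,0}\re w
	+ \sum_{e \in E_l} (\re a_e)\ln|\exp(w - p_e) - 1|.
\]
By periodicity we may assume $|\im w| \le \pi$. Join $w_0$ to $w$ by a path of
length $\cO(1+t)$ on which $d_l = \delta$, followed if necessary by a radial
segment toward a point of $P_l$. Along this path the errors integrate to
$\cO(\tau^2(1+t) + \tau^2/d_l(w))$, which is $\cO(\tau + \tau^2 t)$. This
gives~\eqref{eq:zeta}.

For~\eqref{eq:y}, it remains to see that $Y_l$ differs from the expression in
parentheses by $\cO(1)$. Away from $P_l$, this holds because $\fC = 0$
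and~\eqref{eq:c} give $Y_l$ the exact slopes $\pm\dot\theta_{l,\pm}$ at
$\pm\infty$. Near $P_l$, it holds because $\ln d_l = \cO(\Lambda)$ while the
neck sizes are within $\cO(1/\Lambda)$ of their central values.
\end{proof}

Thus $\zeta_l - w$ and $y_l$ tend to zero uniformly on bounded subsets of
$\Omega_l$, while the holes of $\Omega_l$ shrink to the nodes. The convergence
is smooth away from the nodes, since these functions are harmonic. This proves
all of Theorem~\ref{thm:main} except embeddedness.

\subsection{Embeddedness}

\begin{proposition}
If~\eqref{eq:embed} holds, then $X$ is an embedding for small $\tau$.
\end{proposition}

\begin{proof}
By~\eqref{eq:c} and~\eqref{eq:embed}, the sequence $(n_l c_l)_{0 \le l \le L+1}$
is strictly concave and vanishes at both ends. So $c_1, \dots, c_L$ are
positive. The map $X$ is proper by~\eqref{eq:zeta}, so it suffices to prove
that it is injective.

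Suppose that $w \in \Omega_l$ and $\tilde w \in \Omega_m$, with $l \le m$, are
distinct points of $\Sigma$ with the same image. Let $t$ and $\pm$ be as in
Lemma~\ref{lem:sheet}. By~\eqref{eq:zeta},
\begin{equation}\label{eq:close}
	|w - \tilde w| \le C(\tau + \tau^2 t).
\end{equation}
We claim that, up to a period, both points lie in the part
$1/C \le |\omega| \le C$ of one neck. On this compact annulus, the rescaled
immersion converges in $C^1$ to an embedding by~\S\ref{sss:necks}, so it is
injective for small $\tau$. The claim therefore gives a contradiction.

Assume first that $l = m$. On the segment $[w, \tilde w]$ we have
$d_l \ge d_l(w) - C\tau$. For bounded $t$ this follows from~\eqref{eq:close},
and for large $t$ the whole segment lies where $d_l = \delta$. Let $\rho$ be a
large constant. If $d_l(w) \ge \rho\tau$, then the segment lies in $\Omega_l$,
and $|d\zeta_l - dw| \le \frac12|dw|$ along it by~\eqref{eq:dzeta}. This would
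give $\zeta_l(w) \ne \zeta_l(\tilde w)$. So $d_l(w) < \rho\tau$, and the claim
follows from~\eqref{eq:close}.

Assume now that $l < m$. By~\eqref{eq:rates},
$H_l - H_m = 2\tau\Lambda(c_l + \dots + c_{m-1}) + \cO(\tau)$. We compute
$(y_l(w) - y_m(\tilde w))/\tau = 0$ from~\eqref{eq:y} and~\eqref{eq:close}, and
drop the nonnegative terms $-c_{l-1}\ln d_l^\uparrow(w)$ and
$-c_m\ln d_m^\downarrow(\tilde w)$. This gives
\begin{multline*}
	c_l\ln\frac{d_l^\downarrow(w)}{\tau}
	+ c_{m-1}\ln\frac{d_m^\uparrow(\tilde w)}{\tau}
	+ \Lambda\Big(2\sum_{i=l}^{m-1} c_i - c_l - c_{m-1}\Big)\\
	+ (\dot\theta_{l,\pm} - \dot\theta_{m,\pm} - C\tau)\,t \le C.
\end{multline*}
The two logarithms are bounded below. The last term is nonnegative
by~\eqref{eq:embed}. The coefficient of $\Lambda$ is zero if $m = l+1$ and
positive otherwise. For small $\tau$, we conclude that $m = l+1$ and that
$d_l^\downarrow(w)$ and $d_{l+1}^\uparrow(\tilde w)$ are $\cO(\tau)$. So each
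point is within $\cO(\tau)$ of a mouth of layer $l$. By~\eqref{eq:close}, these
two mouths tend to the same node, which proves the claim.
\end{proof}

The proof of Theorem~\ref{thm:main} is complete.

\begin{remark}
In Proposition~\ref{prop:ift}, one may let $\dot\theta$ vary subject to
$\Theta_1 = \Theta_2 = 0$ and treat it as a further parameter. The solution at
$\xi = 0$ still has $s = 0$, by~\eqref{eq:total}. So $M_\tau$ depends smoothly
on $\dot\theta$ as well, as was observed in~\cite{ccl}.
\end{remark}

\end{document}
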